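\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[square,numbers]{natbib}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\absloss}{\textsf{Absolute Loss}}
\newcommand{\ezra}{Ezra {\em et al.}}

\begin{document}

\title{A Simple Proof of Endowment Equilibrium Existence\\ in Combinatorial Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\begin{flushright}
{\em ``A bird in the hand is worth two in the bush'' --- proverb}
\end{flushright}

Consumers who are attached to what they own can stabilize a market that has no Walrasian equilibrium. Ezra, Feldman and Friedler proved this for XOS valuations and the \absloss\ endowment effect: every allocation can be turned into an endowment equilibrium without losing welfare. Their proof first shows that consumers never need to give up items, and then analyzes an auction in which a deviating consumer only adds items.

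We give a proof that needs no such reduction. At supporting prices, {\em every} deviation raises the social welfare by at least as much as it raises the deviator's endowed utility. This takes two lines to verify, and has the following consequences:
\begin{itemize}
\item In XOS markets, arbitrary better responses lead from any allocation to an endowment equilibrium of at least the same welfare, under \absloss\ and under every stronger effect.
\item The same inequality, applied to bundles in place of items, proves the correctness of both polynomial-time bundling algorithms of Ezra, Feldman and Friedler.
\end{itemize}
\end{abstract}

\section{Introduction}
\label{sec:intro}

A set $M$ of $m$ indivisible items is to be divided among $n$ consumers. Consumer $i$ has a monotone valuation $v_i:2^M\to\reals^+$ with $v_i(\emptyset)=0$. An allocation $S=(S_1,\ldots,S_n)$ consists of disjoint sets of items, and its social welfare is $SW(S)=\sum_i v_i(S_i)$. Under item prices $p$, a set $Y$ costs $p(Y)=\sum_{j\in Y}p_j$.

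In a Walrasian equilibrium everything is sold, and each $S_i$ maximizes $v_i(Y)-p(Y)$. Such equilibria exist for gross substitutes valuations \citep{KC82}, but may fail to exist as soon as one leaves this class \citep{GS99}.

\paragraph{The endowment effect.}
People often value an object more once it is theirs \citep{Thaler80}. Babaioff, Dobzinski and Oren \citep{BDO18} modeled this bias in combinatorial markets. In their model it restores equilibrium for submodular valuations, but not for XOS valuations.

\paragraph{\ezra's formulation.}
Ezra, Feldman and Friedler \citep{EFF} (henceforth, \ezra) let a consumer who owns $X$ value a set $Y$ at $v(Y)+g^X(X\cap Y)$, where $g^X$ is a {\em gain function}. An {\em endowment equilibrium} is a Walrasian equilibrium for these modified valuations, with each consumer owning the set allocated to her. Their main result concerns the \absloss\ effect,
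$$
g^X(Z)=v(X)-v(X\setminus Z),
$$
under which parting with a set of items carries a penalty equal to the stand-alone value of that set. This paper gives a shorter explanation of why this penalty suffices.

\subsection{Existence and Welfare in XOS Markets}

The following is the main theorem of \ezra, including its extension to stronger effects.

\vspace{0.1in}
\noindent{\bf Theorem 1.} [Theorem~\ref{thm:main}]
Consider XOS consumers and an endowment effect at least as strong as \absloss. There is an algorithm that turns any allocation $S$ into an endowment equilibrium $(S',p)$ with $SW(S')\geq SW(S)$.
\vspace{0.1in}

In particular, optimal allocations can be supported in equilibrium (Corollary~\ref{cor:opt}). For completeness, we also prove their accompanying welfare guarantee.

\vspace{0.1in}
\noindent{\bf Theorem 2.} [Theorem~\ref{thm:half}]
The welfare of an \absloss\ endowment equilibrium is at least half of the optimal fractional welfare.

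\subsection{Markets with Bundling}

The second main result of \ezra\ lets the seller pack items into indivisible bundles. An endowment equilibrium of the packed market is called an endowment {\em competitive bundling equilibrium} (CBE), following \citep{DFTW15}. An effect is {\em significant} if $g^X(X)\geq v(X)$ for all $X$.

\vspace{0.1in}
\noindent{\bf Theorem 3.} [Theorem~\ref{thm:bundling}]
Under a significant effect, any allocation can be turned in polynomial time into an endowment CBE of at least the same welfare. Demand queries suffice for general valuations, and value queries suffice for submodular ones.

\subsection{Our Techniques}

Suppose that consumer $i$ takes exactly the set $Y$ and discards the rest of $S_i$. Every other consumer $k$ is left with value $v_k(S_k\setminus Y)$. The \absloss\ penalty of consumer $i$ is $v_i(S_i\setminus Y)$, which is the same expression with $k=i$. The penalty thus completes a sum over $k\neq i$ to a sum over all consumers. At supporting prices this sum covers the price of all items outside $Y$, and consumer $i$ pays for $Y$. Since the prices add up to the old welfare, any gain of consumer $i$ must come from an increase in welfare.

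\subsection{Summary and Open Problems}

Theorems 1--3 are due to \ezra\ Our contribution is the proof of Theorem 1 from a single inequality (Lemma~\ref{lem:potential}), and the observation that this inequality also covers bundling. As in \citep{EFF}, the algorithm for XOS markets is finite, and no polynomial bound on its running time is claimed. Our argument leaves open whether such a bound can be achieved without bundling.

\section{Comparison to Related Work}
\label{sec:related}

The proof of \citep[Theorem 5.1]{EFF} rests on {\em inward stability}, the property that a consumer weakly prefers $S_i\cup Y$ to $Y$. \ezra\ give a sufficient condition for this property (their Lemma 5.4) and verify it for \absloss\ (Lemma 5.5). They then replace each deviation by one that only adds items (Lemma 5.6), and show that such a deviation raises welfare (Proposition 5.7). The resulting algorithm adapts the flexible ascent auction of Fu, Kleinberg and Lavi \citep{FKL12}. Stronger effects are handled by a separate preservation theorem (Theorem 4.8), and bundling by a second inward stability lemma (Lemma 8.7). One can also start from the conditional equilibria of \citep{FKL12}, but that route uses inward stability as well \citep[Proposition 5.12]{EFF}.

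We keep their choice of prices and their use of welfare as the measure of progress. Lemma~\ref{lem:potential} plays the role of their Proposition 5.7, but applies to the deviation as it stands. Inward stability and the three lemmas concerning it are therefore not needed, and neither is the preservation theorem. In fact, our lemma holds in markets where inward stability is false (Section~\ref{sec:remarks}).

Feldman, Shabtai and Wolfenfeld \citep[Section 10.2]{FSW22} prove existence in XOS markets for an effect that is weaker than \absloss, as part of their theory of two-price equilibria. Their proof starts from a theorem of Christodoulou, Kov\'acs and Schapira \citep{CKS16} on pure Nash equilibria of simultaneous second-price auctions. Our proof uses no auxiliary game or equilibrium notion.

The ingredients of our calculation are well known. Supporting prices are due to Dobzinski, Nisan and Schapira \citep{DNS05}. Letting one bidder move to a new set, and bounding what the others retain by their supporting prices, is the idea behind the existence and convergence arguments of \citep{CKS16}. The same bound underlies balanced posted prices \citep{FGL15,DFKL17}. What we add is the observation that the \absloss\ penalty is one more term of this bound.

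\section{Preliminaries: Valuations, Queries and Endowment Equilibrium}
\label{sec:prelims}

\paragraph{Valuation types.}
A valuation $v$ is {\em XOS} if it is the pointwise maximum of finitely many additive functions, called its clauses. It is {\em submodular} if $v(X)+v(Y)\geq v(X\cup Y)+v(X\cap Y)$ for all $X,Y$.

\paragraph{Value and demand queries.}
A value query asks for $v(Y)$. A demand query specifies prices $p$ and asks for a maximizer of $v(Y)-p(Y)$. As in \citep{EFF}, a demand query in a packed market prices the bundles and ranges over unions of bundles.

\paragraph{Endowment effects.}
An endowment effect assigns to each consumer $i$ and set $X$ a gain function $g_i^X:2^X\to\reals$, with $g_i^X(\emptyset)=0$ and $g_i^X(Z)\leq g_i^X(X)$. Given an allocation $S$ and prices $p$, the {\em endowed utility} of consumer $i$ from $Y\subseteq M$, and her {\em loss} from giving up $Z\subseteq S_i$, are
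$$
u_i(Y)=v_i(Y)+g_i^{S_i}(S_i\cap Y)-p(Y),
\qquad
\ell_i(Z)=g_i^{S_i}(S_i)-g_i^{S_i}(S_i\setminus Z).
$$
Under \absloss\ we have $\ell_i(Z)=v_i(Z)$. An effect is {\em at least as strong as} \absloss, in the order of \citep{EFF}, if $\ell_i(Z)\geq v_i(Z)$ for all $S$, $i$ and $Z\subseteq S_i$.

\begin{definition}[\citep{EFF}]
An allocation $S$ and non-negative prices $p$ form an {\em endowment equilibrium} if:
\begin{enumerate}
\item {\bf Utility maximization:} $u_i(Y)\leq u_i(S_i)$ for every $i$ and every $Y\subseteq M$.
\item {\bf Market clearance:} every item is sold.\footnote{As usual, one may also allow unsold items of price zero. This matters only in Corollaries~\ref{cor:opt} and~\ref{cor:optCBE}, when the given optimal allocation leaves items unsold. Our algorithms sell everything.}
\end{enumerate}
\end{definition}

Welfare is always measured by the original valuations $v_i$.

\section{Existence of Endowment Equilibrium}
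\label{sec:existence}

\begin{theorem}\label{thm:main}
Consider XOS consumers and an endowment effect at least as strong as \absloss. From any initial allocation, and however its choices are made, Algorithm~\ref{alg:xos} stops at an endowment equilibrium whose welfare is at least that of the initial allocation.
\end{theorem}

\begin{definition}[\citep{DNS05}]\label{def:support}
Prices $p$ are {\em supporting prices} for an allocation $S$ if unsold items have price zero and, for every consumer $k$,
$$
p(S_k)=v_k(S_k)\qquad\mbox{and}\qquad p(Z)\leq v_k(Z)\quad\mbox{for all } Z\subseteq S_k.
$$
\end{definition}

With XOS consumers every allocation has supporting prices: price the items of $S_k$ by a clause of $v_k$ that attains the maximum at $S_k$.\footnote{Supporting prices are non-negative, since $p_j=p(S_k)-p(S_k\setminus\{j\})\geq v_k(S_k)-v_k(S_k\setminus\{j\})\geq 0$ for $j\in S_k$. If the clauses are not given, the prices can be found by solving the finite linear system in Definition~\ref{def:support}.}
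We say that consumer $i$ {\em switches to} $Y$ if her set becomes $Y$ and the set of every other consumer $k$ becomes $S_k\setminus Y$. The items of $S_i\setminus Y$ become unsold.

\begin{algorithm}[ht]
\While{true}{
 Give all unsold items to consumer $1$, and let $p$ be supporting prices for $S$\;
 \eIf{$u_i(Y)>u_i(S_i)$ for some consumer $i$ and set $Y$}
 {consumer $i$ switches to $Y$\;}
 {\Return{$(S,p)$}\;}
}
\caption{Better responses at supporting prices, starting from an allocation $S$.}
\label{alg:xos}
\end{algorithm}

\begin{lemma}\label{lem:potential}
Let $p$ be supporting prices for $S$, and suppose that $\ell_i(Z)\geq v_i(Z)$ for all $Z\subseteq S_i$. If consumer $i$ switches to $Y$, then the new allocation $T$ satisfies
$$
SW(T)-SW(S)\;\geq\; u_i(Y)-u_i(S_i).
$$
\end{lemma}

\begin{proof}
Let $\delta=u_i(Y)-u_i(S_i)$. Since $p(S_i)=v_i(S_i)$,
\begin{equation}\label{eq:gain}
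\delta\;=\;v_i(Y)-p(Y)-\ell_i(S_i\setminus Y)\;\leq\; v_i(Y)-p(Y)-v_i(S_i\setminus Y).
\end{equation}
Subtract this from $SW(T)=v_i(Y)+\sum_{k\neq i}v_k(S_k\setminus Y)$ and apply Definition~\ref{def:support}:
\[
SW(T)-\delta\;\geq\; p(Y)+\sum_{k=1}^n v_k(S_k\setminus Y)\;\geq\; p(Y)+p(M\setminus Y)\;=\;SW(S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Handing out unsold items does not lower the welfare, and by Lemma~\ref{lem:potential} every switch strictly raises it. There are finitely many allocations, so the algorithm stops. At that point all items are sold and no consumer prefers another set.
\end{proof}

No switch raises the welfare of an optimal allocation, so Lemma~\ref{lem:potential} also gives:

\begin{corollary}\label{cor:opt}
In the setting of Theorem~\ref{thm:main}, every optimal allocation, together with any supporting prices for it, is an endowment equilibrium.
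\end{corollary}

\subsection{The Role of the Assumptions}
\label{sec:remarks}

Lemma~\ref{lem:potential} does not use monotonicity, whereas inward stability can fail without it. Consider one consumer and two items $a,b$, with clauses $(1,-1)$ and $(-2,2)$. The sets $\{a\}$, $\{b\}$ and $\{a,b\}$ have values $1$, $2$ and $0$. If she owns $\{a\}$, the supporting prices are $(1,0)$, and her \absloss\ utilities from these sets are again $1$, $2$ and $0$. Switching to $\{b\}$ raises both her utility and the welfare, as the lemma asserts. Adding $b$ to her set lowers both.

The hypothesis on the loss is used only through its consequence $\ell_i(Z)\geq p(Z)$. The same proof therefore covers the additive gain function $g_i^X(Z)=p_i^X(Z)$, where $p_i^X$ is a fixed maximizing clause of $v_i$ at $X$, provided that the algorithm prices by these clauses. Existence for gain functions given by supporting prices was first shown in \citep[Section 10.2]{FSW22}.

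\subsection{Efficiency Guarantee}

A {\em fractional allocation} consists of weights $x_{i,Y}\geq 0$ such that $\sum_Y x_{i,Y}\leq 1$ for every consumer $i$, and $\sum_i\sum_{Y\ni j}x_{i,Y}\leq 1$ for every item $j$. The following is proved in Appendix~\ref{app:proofs}.

\begin{theorem}\label{thm:half}
If $(S,p)$ is an \absloss\ endowment equilibrium, then every fractional allocation $x$ satisfies $\sum_{i,Y}x_{i,Y}\,v_i(Y)\leq 2\cdot SW(S)$.
\end{theorem}

\section{Bundling}
\label{sec:bundling}

We now allow arbitrary monotone valuations. Lemma~\ref{lem:potential} requires only supporting prices, and these always exist when no consumer holds more than one good.

\begin{theorem}\label{thm:bundling}
From any initial allocation, Algorithm~\ref{alg:bundling} returns an outcome of at least the same welfare that is an endowment CBE for every significant effect. It runs in polynomial time with demand queries\footnote{Like its counterpart in \citep{EFF}, the algorithm also reads values of sets. A value query can be simulated by a number of demand queries that is polynomial in $m$ and in the bit length of the values \citep{BN09}.} and, for submodular valuations, with value queries alone.
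\end{theorem}

Denote the right-hand side of~(\ref{eq:gain}) by
$$
\Delta_i(Y)=v_i(Y)-p(Y)-v_i(S_i\setminus Y).
$$
At supporting prices, this is exactly the gain of an \absloss\ consumer who switches to $Y$. The updates, the queries and the count of rounds below are those of \citep[Section 8]{EFF}. Correctness now follows from Section~\ref{sec:existence}.

\begin{algorithm}[ht]
Give all unsold items to consumer $1$\;
\While{true}{
 Pack each non-empty $S_k$ into one bundle of price $v_k(S_k)$\;
 \eIf{$\Delta_i(Y)>0$ for some consumer $i$ and union of bundles $Y$}
 {consumer $i$ switches to $Y$, and then receives all unsold items\;}
 {\Return{$(S,p)$}\;}
}
\caption{Better responses with bundling, starting from an allocation $S$.}
\label{alg:bundling}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:bundling}]
{\em Correctness.} In the packed market, the only subsets of $S_k$ are $\emptyset$ and $S_k$. Hence the bundle prices are supporting prices, and every significant effect satisfies $\ell_k(Z)\geq v_k(Z)$ for both subsets $Z$. By Lemma~\ref{lem:potential}, applied to \absloss, every update raises the welfare. On termination all items are sold, and~(\ref{eq:gain}) gives $u_i(Y)-u_i(S_i)\leq\Delta_i(Y)\leq 0$ for every significant effect.

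{\em Finding a switch.} In the packed market $v_i(S_i\setminus Y)=p(S_i\setminus Y)$, so
$$
\Delta_i(Y)=v_i(Y)-p(Y\setminus S_i)-v_i(S_i).
$$
One demand query, with the bundle of consumer $i$ offered for free, maximizes this expression. If $v_i$ is submodular, then $v_i(Y)-v_i(S_i)\leq\sum_B\big(v_i(S_i\cup B)-v_i(S_i)\big)$, where $B$ ranges over the bundles in $Y\setminus S_i$. Thus $\Delta_i(Y)\leq\sum_B\Delta_i(S_i\cup B)$, and it is enough to test the sets $S_i\cup B$. A round therefore takes $O(n)$ demand and value queries in general, or $O(n^2)$ value queries for submodular valuations.

{\em Number of rounds.} An update either merges two or more bundles, or moves one bundle intact to a consumer who values it strictly more than its owner does. There are at most $n-1$ merges, so at most $2n-1$ bundles ever appear, and each of them moves intact at most $n-1$ times. This gives at most $2n(n-1)$ updates.
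\end{proof}

The correctness argument applies unchanged if unsold items form one extra bundle of price zero. Since no update can improve an optimal allocation, we obtain:

\begin{corollary}\label{cor:optCBE}
Under any significant effect, every optimal allocation $S$, with price $v_k(S_k)$ on the bundle $S_k$, is an endowment CBE.
\end{corollary}

\appendix
\section{Missing Proofs}
\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
We follow the standard proof of the first welfare theorem. The \absloss\ gain functions are non-negative, so $v_i(Y)\leq u_i(Y)+p(Y)\leq u_i(S_i)+p(Y)$ for all $i$ and $Y$. Moreover, $u_i(S_i)=2v_i(S_i)-p(S_i)$, and this is at least $u_i(\emptyset)=0$. Since prices are non-negative and all items are sold, the constraints on $x$ give
\[
\sum_{i,Y}x_{i,Y}\,v_i(Y)\;\leq\;\sum_i u_i(S_i)+p(M)\;=\;2\cdot SW(S).\qedhere
\]
\end{proof}

\end{document}
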